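\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}

\newcommand\sO{{\mathcal O}}
\newcommand\sA{{\mathcal A}}
\newcommand\sE{{\mathcal E}}
\newcommand\sF{{\mathcal F}}
\newcommand\sG{{\mathcal G}}
\newcommand\sH{{\mathcal H}}
\newcommand\sK{{\mathcal K}}
\newcommand\sP{{\mathcal P}}
\newcommand\rd{{\mathbf D}}
\newcommand\rc{{\mathbf C}}
\newcommand\rp{{\mathbf P}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Supp}{Supp}
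\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\newcommand\alb{{\rm alb}}
\newcommand\at{{\rm at}}
\newcommand\ctr{\mathbin{\lrcorner}}

\title{Cohomological support loci and fully faithful functors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F08, 14F17}

\begin{document}

\begin{abstract}
Let $X$ and $Y$ be smooth complex projective varieties of the same dimension $n$, and suppose that there is a fully faithful functor $\rd(X)\to\rd(Y)$. We show that the cohomological support loci $V^0(\omega)$ of $X$ and $Y$ are isomorphic, and so are the parts of $V^1(\omega)$ passing through the origin. For equivalences this is a theorem of Lombardi. Unless $X$ is uniruled and has no holomorphic $(n-1)$-forms, we obtain the whole of $V^1(\omega)$, and all support loci of the first two Albanese direct images of the canonical bundle. In particular, all the loci $V^k(\omega)$ agree as soon as one of the two varieties has Albanese dimension at least $n-1$.
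\end{abstract}
\maketitle

\section{Introduction}

A birational morphism $Y\to X$ of smooth projective varieties and an equivalence of their bounded derived categories preserve many of the same invariants, among them the geometric genus and the irregularity. Both give a fully faithful functor $\rd(X)\to \rd(Y)$ between varieties of the same dimension. In this paper we show that such a functor is by itself enough to compare the first \emph{cohomological support loci} of the two canonical bundles.

We work over $\rc$. For a coherent sheaf $\sF$ on a smooth projective variety $X$, these loci are
$$V^k_r(\sF):=\{L\in \Pic^0(X)\mid h^k(X,\sF\otimes L)\geq r\},\qquad V^k(\sF):=V^k_1(\sF).$$
A subscript $0$ indicates the union of the irreducible components that contain the origin. The loci $V^k_r(\omega_X)$ are birational invariants, and Popa has predicted that they are derived invariants as well.

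\begin{conj}[\cite{Po} Conjecture 1.2]\label{conj}
If $\rd(X)\cong\rd(Y)$, then $V^k(\omega_X)\cong V^k(\omega_Y)$ for all $k\geq 0$.
\end{conj}

By means of a twisted version of Hochschild homology, Lombardi proved the invariance of $V^0$, of $V^0\cap V^1$ and of $(V^1)_0$ (\cite{Lo} Theorem 1.4). Lombardi and Popa \cite{LP} added $(V^{n-1})_0$, where $n$ is the dimension. They also reduced the invariance of $(V^k)_0$ to that of the Hodge number $h^{0,n-k}$, which Abuaf has recently established for $k=2$ and $k=n-2$ (\cite{Ab2}, \cite{Ab3}). Caucci and Pareschi \cite{CP} proved the invariance of all loci $V^i_r(\alb_{X*}\omega_X)$, and hence Conjecture \ref{conj} in maximal Albanese dimension. When $\omega_X$ is big relative to the Albanese map, the components through the origin are treated in \cite{CLP}.

Less is known about fully faithful functors. Kawatani and Okawa \cite{KO}, and then Lin \cite{Lin}, used canonical and paracanonical sections to locate skyscraper sheaves in a semiorthogonal decomposition. Li, Lin and Zhao \cite{LLZ} showed that a fully faithful functor $\rd(X)\to\rd(Y)$ in equal dimension forces $X$ and $Y$ to be birational, provided that $\omega_X$ is ample and has a section.

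By an \emph{embedding} we will mean a fully faithful exact linear functor $\Phi:\rd(X)\to\rd(Y)$, where $X$ and $Y$ are smooth projective varieties \emph{of the same dimension} $n\geq 1$. We call it \emph{dense} if its essential image contains the skyscraper sheaf of some point of $Y$. Equivalences and pull-backs by birational morphisms are dense embeddings.

The arguments known for equivalences meet two obstacles here. An embedding does not commute with the Serre functors, and $\Pic^0(X)$ need not act on $\rd(Y)$. Both are visible when $X$ is an abelian surface and $Y$ is the blow-up of its dual at a point. What remains of Rouquier's isomorphism is a homomorphism in one direction (see \S 3),
$$\rho:\Pic^0(Y)\longrightarrow \Aut^0(X)\times \Pic^0(X).$$
We identify $\Pic^0(X)$ with $1\times\Pic^0(X)$. Our main result says that Lombardi's theorem holds for every embedding, and that for dense embeddings the restriction to components through the origin can be dropped.

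\begin{theorem}\label{main}
Let $\Phi:\rd(X)\to\rd(Y)$ be an embedding and let $r,s\geq 1$. Then $\rho$ induces isomorphisms of algebraic sets
\begin{enumerate}
\item[(i)] $V^0_r(\omega_Y)\cong V^0_r(\omega_X)$;
\item[(ii)] $V^0_r(\omega_Y)\cap V^1_s(\omega_Y)\cong V^0_r(\omega_X)\cap V^1_s(\omega_X)$;
\item[(iii)] $V^1_r(\omega_Y)_0\cong V^1_r(\omega_X)_0$;
\item[(iv)] $V^1_r(\omega_Y)\cong V^1_r(\omega_X)$, if $\Phi$ is dense.
\end{enumerate}
\end{theorem}

Equality of the dimensions is needed, as $Y=X\times\rp^1$ shows. Density can fail (Example \ref{nondense}), but only for rather special varieties.

\begin{theorem}\label{dense}
Let $\Phi:\rd(X)\to\rd(Y)$ be an embedding.
\begin{enumerate}
\item[(i)] If $X$ is not uniruled, then $\Phi$ is dense.
\item[(ii)] We have $h^{n-1,0}(X)=h^{n-1,0}(Y)$, and if this number is positive, then $\Phi$ is dense.
\item[(iii)] If $\Phi$ is dense, then $\Pic^0(X)$ and $\Pic^0(Y)$ are isogenous, and $X$ and $Y$ have the same Albanese dimension.
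\end{enumerate}
\end{theorem}

We turn to the applications. The first extends the theorem of Caucci and Pareschi, which is the case where $j=0$ and $\Phi$ is an equivalence.

\begin{theorem}\label{images}
Let $\Phi:\rd(X)\to\rd(Y)$ be a dense embedding. Then $\rho$ induces isomorphisms
$$V^i_r(R^j\alb_{Y*}\omega_Y)\cong V^i_r(R^j\alb_{X*}\omega_X)\quad\mbox{for } j=0,1 \mbox{ and all } i\geq 0,\ r\geq 1.$$
\end{theorem}

\begin{cor}\label{all}
Let $\Phi:\rd(X)\to\rd(Y)$ be an embedding. Suppose that $X$ or $Y$ has Albanese dimension at least $n-1$, or that $n=3$ and $\Phi$ is dense. Then
$$V^k_r(\omega_X)\cong V^k_r(\omega_Y)\quad\mbox{and}\quad h^{0,k}(X)=h^{0,k}(Y)\quad\mbox{for all } k\geq 0,\ r\geq 1.$$
\end{cor}

We do not settle Conjecture \ref{conj} in general. Nor do we decide whether Theorem \ref{main} (iv) holds for embeddings that are not dense.

The proofs start from a natural morphism $\sE\otimes\omega_X\to\sE\otimes\omega_Y$ on the kernel $\sE$ of $\Phi$, which is invertible in the case of an equivalence. A trace computation in \S 2 shows that it is never nilpotent, not even generically over both factors. In \S 3 we compare twisted Hochschild homologies, and in \S 4 we construct a birational action of $\Pic^0(X)$ on $Y$. The remaining difficulty is that a point of $V^k(\omega_X)$ has no a priori reason to lie in the image of $\rho$. We deal with it in \S 5 by transporting twisted holomorphic forms from $X$ to $Y$. The applications are proved in \S 6.

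\section{Skyscraper sheaves in the image of an embedding}

We fix an embedding $\Phi$, with essential image $\sA$ and kernel $\sE\in\rd(X\times Y)$ (\cite{Or}). We write $\sE_y\in\rd(X)$ for the derived restriction of $\sE$ to $X\times\{y\}$. Fourier--Mukai functors are identified with their kernels, and a line bundle with the functor of tensoring by it. Pull-backs along projections are omitted. Units and counits are morphisms of kernels (\cite{CW}), so adjunction can be used to compute Ext groups between kernels.

\subsection{The spectral support of the kernel}
The adjoints $\Phi^R$ and $\Phi^L$ have kernels $\sE^\vee\otimes\omega_X[n]$ and $\sE^\vee\otimes\omega_Y[n]$. Hence $\Phi^R\omega_Y\cong\omega_X\Phi^L$ and $\Phi^R\omega_Y\Phi\cong\omega_X$. The counit therefore gives a morphism
$$\eta:\sE\otimes\omega_X\longrightarrow\sE\otimes\omega_Y$$
such that $\Phi^R\eta$ is invertible. For every $\sK\in\rd(X\times X)$ we get isomorphisms
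\begin{equation}\label{adj}
\Ext^*(\sK,\omega_X)\xrightarrow{\ \Phi\ }\Ext^*(\Phi\sK,\sE\otimes\omega_X)\xrightarrow{\ \eta\ }\Ext^*(\Phi\sK,\sE\otimes\omega_Y).
\end{equation}
In particular $\eta$ spans $\Hom(\sE\otimes\omega_X,\sE\otimes\omega_Y)$.

We will use the spectral construction for Higgs fields in the following form. Let $N$ be a line bundle on a smooth variety $S$, let $\pi:\Tot(N)\to S$ be its total space, and let $\lambda$ be the tautological section of $\pi^*N$. For a morphism $\phi:F\to F\otimes N$ in $\rd(S)$, put
$$\widetilde F:={\rm Cone}\big(\lambda-\phi:\pi^*(F\otimes N^{-1})\to\pi^*F\big).$$
The map $\lambda-\phi$ is injective on cohomology sheaves, so $\sH^i(\widetilde F)$ is the sheaf $\sH^i(F)$ with $\lambda$ acting as $\phi$. Thus $\Supp\widetilde F$ is finite over $S$, and the natural map $F\to\pi_*\widetilde F$ is an isomorphism carrying $\phi$ to $\lambda$. The construction commutes with derived restriction. We call $\Supp\widetilde F$ the \emph{spectral support} of $(F,\phi)$.

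\begin{prop}\label{trace}
The spectral support $\Sigma\subset\Tot(\omega_X^{-1}\boxtimes\omega_Y)$ of $(\sE,\eta)$ has an irreducible component that dominates both $X$ and $Y$ and is not contained in the zero section.
\end{prop}

\begin{proof}
Let $K=\rc(X)$, and let $\partial_1,\dots,\partial_n$ be a $K$-basis of ${\rm Der}_{\rc}(K)$. For a complex variety $V$, each $\partial_i$ acts on $\sO_{V_K}$. Given a coherent sheaf $F$ on $V_K$, let $J_iF$ be $F\oplus F$ with the module structure $f\cdot(u,v)=(fu,fv+\partial_i(f)u)$. The sequence of exact functors $0\to F\to J_iF\to F\to 0$ defines Kodaira--Spencer classes $\kappa_i:F\to F[1]$ for all $F\in\rd(V_K)$. They are compatible with pull-backs, push-forwards and tensor products defined over $\rc$. For $F\in\rd(Y_K)$ and $\phi:F\to F\otimes\omega_Y$, put
$$\tau(F,\phi):=\tr(\phi\circ\kappa_1\circ\dots\circ\kappa_n)\in H^n(Y_K,\omega_Y)=K.$$

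\emph{Step 1: the restriction $E$ of $\sE$ to $Y_K$ satisfies $\tau(E,\eta)\neq0$.}
Here we trivialize $\omega_X$ at the generic point. We have $E=\Phi_K(\sO_\xi)$, where $\xi\in X(K)$ is the tautological point, and $\Phi_K$ is fully faithful. On $\sO_\xi$ the class $\kappa_i$ is, up to sign, the tangent vector $\partial_i\in\Ext^1(\sO_\xi,\sO_\xi)$. Therefore $\kappa_1\cdots\kappa_n$ spans $\Ext^n(E,E)\cong K$. The restriction of $\eta$ to $Y_K$ is non-zero, because $\Phi^R\eta$ is invertible. The claim follows from Serre duality.

\emph{Step 2: $\tau$ is additive.}
We claim that $\tau(F,\phi)=\sum_i\pm\,\tau(\sH^i(F),\sH^i(\phi))$, and that $\tau$ is additive on $\phi$-stable short exact sequences of sheaves. Give $F$ the canonical filtration in the first case, and the two-step filtration in the second. Then $\phi$ lifts to the filtered derived category. So do the $\kappa_i$, since the functors $J_i$ are exact, and on each graded piece they induce the classes $\kappa_i$ of that piece. The trace of a filtered morphism is the sum of the traces of its graded pieces (\cite{Il} V.3.7).

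\emph{Step 3: $\tau(F,\phi)=0$ if $F$ is a sheaf supported on $W_K$, with $W\subsetneq Y$ closed.}
We use Noetherian induction on $W$. For every ideal sheaf $I$, the subsheaf $IF$ is $\phi$-stable. By Step 2 we may thus assume that $W$ is integral and that $F$ is an $\sO_{W_K}$-module. Let $g:W'\to W\subset Y$ be a resolution, and let $G$ be the underived pull-back of $F$ to $W'_K$. Since $\dim W'<n$, we have $\Ext^n(G,G)=0$. So $\kappa_1\cdots\kappa_n$ vanishes on $G$, and hence on $Rg_*G$. Consequently $\tau$ vanishes on $Rg_*G$, equipped with the morphism induced by $\phi$. The sheaves $R^ig_*G$ with $i>0$, and the kernel and cokernel of $F\to g_*G$, are supported over a proper closed subset of $W$ defined over $\rc$. The claim follows from Step 2 and the inductive hypothesis.

\emph{Step 4.}
Suppose that the proposition fails. Consider the components of $\Sigma$ that dominate $X$ and do not lie in the zero section. Their images in $Y$ form a proper closed subset $W$. For $j\gg0$, the sheaf $\sH^i(E)/\ker\eta^j$ is then supported on $W_K$. Moreover $\eta$ induces zero on each quotient $\ker\eta^{l+1}/\ker\eta^l$. Steps 2 and 3 give $\tau(E,\eta)=0$, which contradicts Step 1.
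\end{proof}

\subsection{Proof of Theorem \ref{dense} (i)}
Let $\nu:\Phi^R\to\Phi^R\Phi\Phi^L\cong\Phi^L$ be the morphism induced by the unit. For $G\in\rd(Y)$, the morphism $\Phi(\nu_G)$ is the composition
\begin{equation}\label{nu}
\Phi\Phi^RG\longrightarrow G\longrightarrow\Phi\Phi^LG.
\end{equation}
Thus $\nu_G$ is invertible for $G\in\sA$, and $\nu\neq0$. By \eqref{adj}, the dual of the morphism of kernels $\nu$ is, after twisting, a non-zero multiple of $\eta$.

Assume that $X$ is not uniruled. By \cite{BDPP}, $\omega_X$ is pseudo-effective, so it has a singular Hermitian metric with plurisubharmonic local weights $\psi$. This metric will play the part of the canonical section in \cite{KO}. The logarithm of the squared dual norm, $u=\log|\lambda|^2+\psi$, is a plurisubharmonic function on $\Tot(\omega_X^{-1})$.

By Proposition \ref{trace}, there is a point $\sigma\in\Sigma$ outside the zero section and lying over a pair $(x,y)$ with $\psi(x)>-\infty$. Let $C$ be the connected component of the fiber $\Sigma_y\subset\Tot(\omega_X^{-1})$ that contains $\sigma$. It is compact. By the maximum principle, $u$ is constant, possibly $-\infty$, on each irreducible component of $C$. Hence $u$ equals $u(\sigma)>-\infty$ on all of $C$, and $C$ misses the zero section.

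The spectral object of $(\sE_y,\eta_y)$ splits according to the connected components of its support. So $\sE_y=E'\oplus E''$ and $\eta_y=\eta'\oplus\eta''$, with $E'\neq0$ and $\eta'$ invertible. Dualizing and applying \eqref{nu} to $G=\sO_y$, we find that the identity of a non-zero object of $\sA$ factors through $\sO_y$. Since $\sO_y$ is indecomposable, it belongs to $\sA$. \qed

\subsection{Dense embeddings}\label{D}
The category ${}^\perp\sA=\ker\Phi^L$ has a classical generator, namely the projection of a generator of $\rd(Y)$. Let $U\subset Y$ be the complement of its support. Then $\sO_y\in\sA$ if and only if $y\in U$, so $\Phi$ is dense if and only if $U\neq\emptyset$. In that case the following hold.
\begin{enumerate}
\item[(D1)] The morphism $\eta$ is invertible on $X\times U$, by \eqref{nu}.
\item[(D2)] For distinct $y,y'\in U$ we have $\Ext^*(\sE_y,\sE_{y'})=0$, and the Kodaira--Spencer map induces an isomorphism $\bigwedge^*T_yY\cong\Ext^*(\sE_y,\sE_y)$. Indeed $\Phi^L$ is fully faithful on $\sA$, and $\Phi^L\sO_y\cong\sE_y^\vee[n]$.
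\item[(D3)] The object $\Phi\Phi^L\sO_Y\in\sA$ has rank one, since it agrees with $\sO_Y$ on $U$.
\item[(D4)] As $y$ ranges over any dense open subset of $U$, the sets $\Supp\sE_y$ cover a dense open subset of $X$. This follows from Proposition \ref{trace}.
\end{enumerate}

We say that a line bundle $N$ is \emph{torsion along} an object $F$ if it becomes torsion on every smooth projective variety mapping to $\Supp F$. As in \cite{Ka}, this holds whenever $F\otimes N\cong F$: pull back a cohomology sheaf whose support contains the image, and take determinants. In particular, $\omega_X$ is torsion along $\sE_y$ for all $y\in U$.

\begin{ex}\label{nondense}
Let $\pi:Y\to\rp^2$ be the blow-up of the base points of a general pencil of cubics. There is an autoequivalence $\Psi$ of $\rd(Y)$ taking each $\sO_y$ to a rank one sheaf on the fiber through $y$ (\cite{Br}). That fiber meets an exceptional curve $C$ in a point, so $\Ext^*(\Psi\sO_y,\sO_C(-1))\neq0$. Thus $\Psi\sO_y\notin\pi^*\rd(\rp^2)$, and the embedding $\Psi^{-1}\pi^*$ is not dense.
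\end{ex}

\section{Behavior of the twisted Hochschild homology under embeddings}

In this section $\Phi$ is an arbitrary embedding. An admissible subcategory of $\rd(Y)$ is preserved by tensoring with any $M\in\Pic^0(Y)$ (\cite{KO} Theorem 1.4). Hence the kernels $\Phi^RM\Phi$ form a connected algebraic family of autoequivalences of $\rd(X)$ through the identity. The neutral component of the group of autoequivalences is $\Aut^0(X)\times\Pic^0(X)$, where $(\varphi,L)$ has kernel $(1,\varphi)_*L$ (\cite{Rou}, \cite{Ros}). This defines the homomorphism of algebraic groups $\rho$. Writing $g^*F:=L\otimes\varphi^*F$ for $g=(\varphi,L)$, and letting $g$ act on the first factor of $X\times Y$, we have
\begin{equation}\label{rho}
g^*\sE\cong\sE\otimes M\quad\mbox{for}\quad g=\rho(M).
\end{equation}
We define closed subgroups
$$P_Y:=\rho^{-1}\big(\Pic^0(X)\big)\subset\Pic^0(Y),\qquad P_X:=\rho(P_Y)\subset\Pic^0(X).$$
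If $\Phi$ is dense, then $\rho$ is injective, and so $P_Y\cong P_X$. Indeed $\rho(M)=1$ implies $G\otimes M\cong G$ for the rank one object $G$ of (D3), and we take determinants.

Following \cite{Lo}, we set
$$HH_k(X,g):=\Ext^k_{X\times X}\big(\sO_\Delta,(1,\varphi)_*(\omega_X\otimes L)\big),$$
and we define $HH_k(Y,M)$ in the same way. For $g=\rho(M)$, full faithfulness, \eqref{rho} and \eqref{adj} give isomorphisms
\begin{equation}\label{HH}
HH_k(X,g)\cong\Ext^k(\sE,\sE\otimes\omega_X\otimes M)\cong\Ext^k(\sE,\sE\otimes\omega_Y\otimes M).
\end{equation}
Letting the classes of $Y$ act on $\sE$, we obtain a restriction map
$${\rm res}:HH_k(Y,M)\longrightarrow HH_k(X,\rho(M)).$$
The next statement is a twisted form of the additivity of Hochschild homology (\emph{cf.} \cite{Ku}).

\begin{prop}\label{surj}
Every class in $HH_k(X,\rho(M))$ is the restriction of a class in $HH_k(Y,M)$ that acts as zero on all objects of ${}^\perp\sA$.
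\end{prop}

\begin{proof}
Put $N=\omega_Y\otimes M$ and $\Pi=\Phi\Phi^R$, and complete the counit to a triangle $\Pi\to\sO_\Delta\to Q$. Then $\Phi^RQ=0$ and $Q\Phi=0$. By adjunction, the last group in \eqref{HH} is $\Ext^k(\Pi,N)$, and ${\rm res}$ is composition with $\Pi\to\sO_\Delta$.

Since $\Ext^*(\Pi,QN)=\Ext^*(\Phi^R,\Phi^RQN)=0$, every morphism $\Pi\to N[k]$ lifts to $\Pi\to\Pi N[k]$. By \eqref{rho} and the relation $\Phi^R\omega_Y\cong\omega_X\Phi^L$, we have $\Pi N\cong\sK\Phi^L$ for some kernel $\sK$. Hence
$$\Ext^*(Q,\Pi N)=\Ext^*(Q\Phi,\sK)=0,$$
and the lift extends to a morphism $\sO_\Delta\to\Pi N[k]$. Its composition with $\Pi N\to N$ is the required class, because $\Phi^L$ vanishes on ${}^\perp\sA$.
\end{proof}

For a bound in the other direction we evaluate classes on the image of a line bundle, as in \cite{Ab1}. That image may have rank zero. In degrees at most one this does not matter, by the following lemma.

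\begin{lemma}\label{inj}
Let $N$ be a line bundle on a smooth quasi-projective variety $S$. If $G\in\rd(S)$ has a cohomology sheaf $\sH$ of positive rank, then $H^k(S,N)\to\Ext^k(G,G\otimes N)$ is injective for $k=0,1$.
\end{lemma}

\begin{proof}
The case $k=0$ is clear. Let $s\in H^1(S,N)$ be the class of an extension $0\to N\to V\to\sO_S\to0$. If $s$ acts as zero on $G$, then $G\otimes V\to G$ has a section, and so does $\sH\otimes V\to\sH$. Thus $s$ acts as zero on $\sH$. Taking the trace gives $\rk(\sH)\,s=0$.
\end{proof}

By Proposition \ref{trace}, $\Supp\sE$ surjects onto $Y$. We fix a sufficiently ample line bundle $H$ on $X$. By relative Serre vanishing and generation, $\Phi(H)$ has a cohomology sheaf of positive rank.

\begin{cor}\label{equal}
Let $M\in P_Y$ and $L=\rho(M)$. For $k=0,1$ the map ${\rm res}$ is bijective, and
$$h^k(X,\omega_X\otimes L)=h^k(Y,\omega_Y\otimes M).$$
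\end{cor}

\begin{proof}
Lemma \ref{inj} gives an injection
$$H^k(Y,\omega_Y\otimes M)\hookrightarrow\Ext^k\big(\Phi(H),\Phi(H\otimes L)\otimes\omega_Y\big)\cong H^k(X,\omega_X\otimes L).$$
Hodge symmetry and Serre duality give
\begin{equation}\label{hodge}
h^0(X,\Omega_X^{n-k}\otimes L)=h^k(X,\omega_X\otimes L).
\end{equation}
By the Hochschild--Kostant--Rosenberg decomposition, we therefore have $\dim HH_0(X,L)=h^0(\omega_X\otimes L)$ and $\dim HH_1(X,L)=2h^1(\omega_X\otimes L)$. The same holds on $Y$. Proposition \ref{surj} now gives the opposite inequality, and then bijectivity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dense} (ii)]
The equality is Corollary \ref{equal} for $M=\sO_Y$ and $k=1$. Suppose that $0\neq s\in H^1(Y,\omega_Y)\subset HH_1(Y,\sO_Y)$. Since ${\rm res}$ is bijective, Proposition \ref{surj} shows that $s$ acts as zero on ${}^\perp\sA$. By Lemma \ref{inj}, no object of ${}^\perp\sA$ has support equal to $Y$. Hence $U\neq\emptyset$.
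\end{proof}

\section{Behavior of the Picard variety and of the Albanese dimension}

We prove Theorem \ref{dense} (iii). As in the work of Popa and Schnell \cite{PS} on equivalences, we use the theorem of Nishi and Matsumura (\cite{Ma} Theorem 2): if an abelian variety acts faithfully on a variety birational to a smooth projective variety $V$, then the induced homomorphism to $\Alb(V)$ has finite kernel.

Assume that $\Phi$ is dense. The simple objects of $\rd(X)$ without negative self-extensions are parametrized by an algebraic space $\mathcal M$, locally of finite type, whose tangent spaces are the groups $\Ext^1$ (\cite{In}, \cite{Lie}). By (D2), the morphism $U\to\mathcal M$ given by $y\mapsto\sE_y$ is injective, and is bijective on tangent spaces. Since $U$ is smooth, it is an open immersion.

The group $\Pic^0(X)$ acts on $\mathcal M$ by tensor product. As $U$ is irreducible, the elements $L$ with $L\cdot U\cap U\neq\emptyset$ form an open subgroup, which must be the whole group. So \emph{$\Pic^0(X)$ acts birationally on $Y$}, with
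\begin{equation}\label{action}
\sE_y\otimes L\cong\sE_{L\cdot y}\quad\mbox{for general } y.
\end{equation}
By Weil's regularization theorem, the action is regular on some birational model of $Y$. Its kernel $\Gamma$ is therefore a closed subgroup, and $P_X\subset\Gamma$ by \eqref{rho}. For each $y\in U$, the stabilizer of $\sE_y$ contains a neighborhood of the origin in the neutral component $\Gamma^0$, and hence all of $\Gamma^0$.

\begin{proof}[Proof of Theorem \ref{dense} (iii)]
Let $T$ be the dual of $\Gamma^0$, and let $a:X\to\Alb(X)\to T$ be the induced morphism. Put $d=q(X)-\dim T$. For $y\in U$, every element of $\Gamma^0$ is torsion along $\sE_y$, so $a$ contracts every curve in $\Supp\sE_y$. This support is connected because $\sE_y$ is simple, so its image is a point $b(y)$. This defines a rational map $b$ from $Y$ to $T$, which extends to a morphism. By (D4) we have $b(Y)=a(X)$, and so $\Alb(Y)\to T$ is surjective.

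Tensoring by a line bundle preserves supports, so $b$ is invariant under $\Pic^0(X)$. Thus $\Pic^0(X)/\Gamma$, which has dimension $d$, maps with finite kernel to $\ker(\Alb(Y)\to T)$. It follows that $q(Y)\geq\dim T+d$.

Next let $A$ be the image of $\Pic^0(Y)$ in $\Aut^0(X)$. By \eqref{rho} it preserves each $\Supp\sE_y$, so $a$ is $A$-invariant. Thus $A$ maps with finite kernel to $\ker(\Alb(X)\to T)$. Since $P_Y\cong P_X\subset\Gamma$, we get
$$q(Y)=\dim P_Y+\dim A\leq\dim T+d.$$

All these inequalities are therefore equalities. In particular $q(X)=q(Y)$, $P_X^0=\Gamma^0$ and $\dim A=d$, and both Picard varieties are isogenous to $T\times A$. Finally, each of the two Albanese images is invariant under the $d$-dimensional neutral component of the kernel of the map to $T$. Both therefore have dimension $\dim a(X)+d$.
\end{proof}

\section{Behavior of cohomological support loci under embeddings}

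In view of Corollary \ref{equal}, we must show that the loci $V^0$ and $V^1$ lie in $P_Y$ and in $P_X$. The two sides require different arguments. We denote the Atiyah class by $\at$.

\subsection{The loci of the target}

\begin{prop}\label{Yside}
We have $V^0(\omega_Y)\subset P_Y$. If $\Phi$ is dense, then also $V^1(\omega_Y)\subset P_Y$.
\end{prop}

\begin{proof}
Let $M\notin P_Y$, so that $g=\rho(M)=(\varphi,L)$ has $\varphi\neq1$. Then $\sH om(\sO_\Delta,(1,\varphi)_*(\omega_X\otimes L))=0$, and so $HH_0(X,g)=0$, as in \cite{Lo} Proposition 3.1. The map ${\rm res}$ is injective on $HH_0(Y,M)=H^0(\omega_Y\otimes M)$, because $\Supp\sE$ surjects onto $Y$. This proves the first assertion.

Now let $\Phi$ be dense, and suppose that $M\in V^1(\omega_Y)$. By \eqref{hodge}, there is a non-zero section $w$ of $T_Y\otimes\omega_Y\otimes M$. Consider the class $w\ctr\at\in HH_1(Y,M)$. Its action on $\sE$ restricts on $X\times\{y\}$ to the Kodaira--Spencer class of $w(y)$, which is non-zero for general $y\in U$ by (D2). Fix such a point, and put $F=\sE_y$ and $\omega=\omega_X$. Every $\theta\in HH_1(X,g)$ defines morphisms $\theta_G:G\to g^*G\otimes\omega[1]$, natural in $G\in\rd(X)$. We have just seen that $\theta_F\neq0$ for $\theta={\rm res}(w\ctr\at)$. We obtain a contradiction by showing that $\theta_F=0$ for every $\theta$.

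By (D1), we have an isomorphism $\eta_y:F\otimes\omega\to F$. It induces isomorphisms of the same kind for $F\otimes\omega$ and, by means of $d\varphi:\varphi^*\omega\cong\omega$, for $g^*F$ and $g^*F\otimes\omega$. Call a morphism between such objects \emph{compatible} if it commutes with these isomorphisms. There are three sources of compatible morphisms.
\begin{itemize}
\item The morphism $\eta_y^{-1}:F\to F\otimes\omega$ is compatible.
\item Every element of $\Ext^1(F,F)$ is compatible, since it is a Kodaira--Spencer class and $\eta_y$ extends to the family.
\item The isomorphism $F\to g^*F$, unique up to a scalar, is compatible. Indeed it commutes with the given isomorphisms up to a constant. This constant is defined for every $M\in\Pic^0(Y)$, is a regular function of $M$, and equals $1$ at the origin.
\end{itemize}
By composition, every element of $\Ext^1(F,g^*F\otimes\omega)$ is compatible. Combining this with the naturality of $\theta$ with respect to $\eta_y$, we get
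\begin{equation}\label{comm}
\theta_{F\otimes\omega}=\theta_F\otimes\omega,
\end{equation}
where the targets are identified by $d\varphi$.

On the other hand, $HH_1(X,g)$ is the space of sections of $\sE xt^1(\sO_\Delta,(1,\varphi)_*(\omega\otimes L))$. We may assume that $\varphi$ has a fixed point. It then has finite order, by the theorem of Nishi and Matsumura, so its fixed scheme is smooth. The sheaf $\sE xt^1$ is a module over that scheme, and it vanishes on the components of codimension at least two. Hence it suffices to treat a class $\theta$ supported on a single fixed divisor $D$. Along $D$, the Jacobian of $\varphi$ is a root of unity $\zeta\neq1$.

The two sides of \eqref{comm} are induced by $\theta\otimes{\rm pr}_2^*\omega$ and $\theta\otimes{\rm pr}_1^*\omega$. Near a point of $D$, a local generator of $\omega$ identifies ${\rm pr}_2^*\omega$ with ${\rm pr}_1^*\omega$. This identification is the canonical one on the diagonal, while on the graph of $\varphi$ it differs from $d\varphi$ by the Jacobian. So the two sides of \eqref{comm} differ by the factor $\zeta^{\pm1}$, and therefore $\theta_F=0$.
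\end{proof}

\subsection{Twisted vector fields}
Let $H$ be an ample line bundle on a smooth projective variety $X'$, and let $t$ be an integer. For a line bundle $N$, a section $v\in H^0(X',\bigwedge^kT_{X'}\otimes N)$ with $k\leq1$, and $F\in\rd(X')$, we define
$$v_F\in\Ext^k(F,F\otimes N)$$
to be multiplication by $v$ if $k=0$, and $v\ctr\at(F\otimes H^t)$ if $k=1$. This class is natural in $F$, makes sense in families, and commutes with \'etale pull-back.

\begin{lemma}\label{fields}
Let $\mathfrak F$ be a collection of objects of $\rd(X')$ whose supports cover a dense open subset of $X'$. Assume that $\omega=\omega_{X'}$ is torsion along each of them, and let $k\leq1$. Then, for all but finitely many $t$, no non-zero $v\in H^0(X',\bigwedge^kT_{X'}\otimes\omega)$ satisfies $v_F=0$ for all $F\in\mathfrak F$.
\end{lemma}

\begin{proof}
The case $k=0$ is clear, so let $k=1$. Every rational curve through a very general point is free, so $\omega$ has negative degree on it (\cite{Ko2} II.3.11). Choose finitely many very general points $x_i$ such that no non-zero $v$ vanishes at all of them. For each $i$, choose a cohomology sheaf $\sG_i$ of a member of $\mathfrak F$, and an irreducible component $W_i$ of $\Supp\sG_i$, with $x_i\in W_i$.

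Suppose that $v_F=0$ for all $F\in\mathfrak F$. The class $v\ctr\at$ comes from a short exact sequence of exact functors, namely the push-out of the jet sequence by $v$. As in Lemma \ref{inj}, its vanishing passes to cohomology sheaves. Thus $\sG_i\otimes H^t$ has a connection along $v$. In particular $v$ preserves the annihilator of $\sG_i$, and hence also its minimal primes (\cite{Se}). So $v$ lies in the subspace $V$ of sections tangent to every $W_i$.

The line bundle $\omega$ becomes trivial on a finite \'etale cover $W_i'$ of the normalization of $W_i$. Derivations lift to the normalization (\cite{Se}), so the elements of $V$ give vector fields on $W_i'$. They lift further to an $\Aut^0(W_i')$-equivariant resolution $Z_i$. Let $\sG_i'$ be the underived pull-back of $\sG_i$ to $Z_i$, and let $r_i>0$ be its rank. Pulling back the connection and taking the trace, we obtain
\begin{equation}\label{c1}
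v\ctr\big(c_1(\sG_i')+t\,r_i\,c_1(H)\big)=0\quad\mbox{in } H^1(Z_i,\sO_{Z_i}),\ \mbox{for all } i.
\end{equation}
It suffices to prove that $v\mapsto(v\ctr c_1(H))_i$ is injective on $V$. For then \eqref{c1} has a non-zero solution for only finitely many $t$.

Let $v\in V$ be non-zero, and choose $i$ with $v(x_i)\neq0$. Then $v$ gives a non-zero vector field on $Z_i$. If $v\ctr c_1(H)=0$ there, the stabilizer in $\Aut^0(Z_i)$ of the isomorphism class of $H$ has positive dimension. This stabilizer is a linear algebraic group, because $H$ is big on $Z_i$. So $Z_i$ and $W_i$ are uniruled, and $W_i$ contains a rational curve through $x_i$. But $\omega$ has degree zero on this curve, contrary to the choice of $x_i$.
\end{proof}

\subsection{The loci of the source}

\begin{prop}\label{Xside}
If $\Phi$ is dense, then $V^k(\omega_X)\subset P_X$ for $k=0,1$.
\end{prop}

\begin{proof}
Torsion points are dense in $V^k(\omega_X)$ (\cite{Si}), and $P_X$ is closed. So it suffices to treat $L\in V^k(\omega_X)$ with $L^m\cong\sO_X$ for some $m>0$. By \eqref{hodge}, the space
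$$\Omega(L):=H^0(X,\Omega_X^{n-k}\otimes L)=H^0\big(X,{\textstyle\bigwedge^k}T_X\otimes\omega_X\otimes L\big)$$
has dimension $h^k(\omega_X\otimes L)>0$. We shrink $U$ freely, and write $\sE_U$ for the restriction of $\sE$ to $X\times U$. By (D1) and (D4), Lemma \ref{fields} applies to the pull-backs of the objects $\sE_y$ to a connected \'etale cover on which $L$ is trivial. Thus, for almost all $t$,
\begin{equation}\label{nonzero}
\mbox{every non-zero } v\in\Omega(L) \mbox{ has } v_{\sE_y}\neq0 \mbox{ for some } y\in U.
\end{equation}

\emph{Step 1: $L$ lies in $\Gamma$.}
Otherwise, after shrinking $U$, we would have $\Ext^*(\sE_y,\sE_y\otimes\omega_X\otimes L)=0$ for all $y\in U$, by \eqref{action}, (D1) and (D2). This contradicts \eqref{nonzero}.

\emph{Step 2: there are $M\in\Pic^0(Y)$ with $M^m\cong\sO_Y$, and an isomorphism $\beta:\sE_U\otimes L\to\sE_U\otimes M$, such that $\beta^m$ is a constant with respect to global trivializations of $L^m$ and $M^m$.}

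By Step 1 and base change, after shrinking $U$ there is an isomorphism $\beta_0:\sE_U\otimes L\to\sE_U$. By (D2), its $m$-th power is a function $f\in\sO(U)^*$. For $G\in\rd(X)$, the morphism $\beta_0$ induces an isomorphism $\Phi(G\otimes L)|_U\to\Phi(G)|_U$. Its determinant is a rational section of
$$\det\Phi(G)\otimes\det\Phi(G\otimes L)^{-1},$$
and this line bundle lies in $\Pic^0(Y)$ because $L\in\Pic^0(X)$. Let $\delta(G)$ be the divisor of the section. Its multiplicity along a prime divisor is the alternating sum of the relative indices of the cohomology modules over the corresponding discrete valuation ring. Hence $\delta$ is additive on exact triangles, and defines a homomorphism $K_0(X)\to{\rm Div}(Y)$.

The class $[G\otimes L]-[G]$ is torsion, since its Chern character in the rational Chow ring is zero. As ${\rm Div}(Y)$ is torsion-free, we get $\delta(G\otimes L)=\delta(G)$. Therefore
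$$m\,\delta(G)=\sum_{i=0}^{m-1}\delta(G\otimes L^i)=\rk\Phi(G)\cdot{\rm div}(f).$$
By (D3) we can choose $G$ with $\rk\Phi(G)=1$. Put $M=\sO_Y(-\delta(G))$, and let $e$ be a rational section of $M$ with divisor $-\delta(G)$. Then $fe^m$ trivializes $M^m$ on all of $Y$, and we take $\beta=\beta_0\otimes e$.

\emph{Step 3: any $\beta$ as in Step 2 defines a linear map}
$$\epsilon_\beta:\Omega(L)\longrightarrow H^0(Y,\Omega_Y^{n-k}\otimes M).$$
Regard $\beta$ as a Higgs field with values in $N=L^{-1}\boxtimes M$. Its spectral support lies in a closed set $\{\lambda^m={\rm const}\}\subset\Tot(N)$, which is finite over $X\times Y$. Extend the spectral object to an object of $\rd(\Tot(N))$ supported on this set, and push it forward. This gives $\sG\in\rd(X\times Y)$ and $\gamma:\sG\otimes L\to\sG\otimes M$ extending $(\sE_U,\beta)$.

We now use the standard construction of forms on the base of a family (\emph{cf.} \cite{KM}). Let $\at_Y$ be the $\Omega^1_Y$-component of the Atiyah class of $\sG$, and consider
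$$\tr\big(\gamma\circ v_{\sG}\circ\at_Y^{n-k}\big)\in H^n\big(X\times Y,\omega_X\boxtimes(\Omega_Y^{n-k}\otimes M)\big).$$
We define $\epsilon_\beta(v)$ to be its K\"unneth component along $H^n(X,\omega_X)=\rc$. For $y\in U$, Serre duality and (D2) identify $\Ext^k(\sE_y,\sE_y\otimes\omega_X)$ with $\bigwedge^{n-k}T_y^*Y$. Under this identification, and up to a universal non-zero constant,
\begin{equation}\label{value}
\epsilon_\beta(v)(y)=\beta_y\circ v_{\sE_y}.
\end{equation}

\emph{Step 4: $L=\rho(M)$.}
By \eqref{nonzero} and \eqref{value}, the map $\epsilon_\beta$ is injective for almost all $t$. Hence $M\in V^k(\omega_Y)$, and Proposition \ref{Yside} gives $M\in P_Y$. Put $L'=\rho(M)$, and let $\beta':\sE\otimes L'\to\sE\otimes M$ be an isomorphism as in \eqref{rho}. Then $L'^m$ is trivial, and $\beta'^m$ is constant because $\sE$ is simple. So Step 3 applies to $\beta'$ as well.

Suppose that $L\not\cong L'$. We claim that, for almost all $t$, the map
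\begin{equation}\label{sum}
(\epsilon_\beta,-\epsilon_{\beta'}):\Omega(L)\oplus\Omega(L')\longrightarrow H^0(Y,\Omega_Y^{n-k}\otimes M)
\end{equation}
is injective. The commutator of $\beta$ and $\beta'$ is a function on $U$ whose $m$-th power is $1$, so it is constant. Hence $\alpha=\beta'^{-1}\beta$ also has constant $m$-th power. Let $X'\to X$ be a connected Galois \'etale cover on which $L$ and $L'$ are trivial. The spaces $\Omega(L)$ and $\Omega(L')$ pull back to eigenspaces for distinct characters, so their sum in $H^0(X',\Omega_{X'}^{n-k})$ is direct.

On $X'\times U$, the pull-back of $\sE_U$ splits into finitely many eigen-summands for $\alpha$. By (D4), one of them, say $\sF$ with eigenvalue $c\in\rc^*$, has support dominating $X'$. If $\epsilon_\beta(v)=\epsilon_{\beta'}(v')$, then \eqref{value} gives $(cv-v')_{\sF_y}=0$ for all $y\in U$. Lemma \ref{fields}, applied to the objects $\sF_y$, yields $cv=v'$. So $v=v'=0$, which proves the claim.

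By Corollary \ref{equal} and \eqref{hodge}, the space $\Omega(L')$ already has the same dimension as the target of \eqref{sum}. Thus $\Omega(L)=0$, a contradiction. We conclude that $L\cong L'\in P_X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $\Phi$ is dense, and let $k\leq1$. By Propositions \ref{Yside} and \ref{Xside}, we have $V^k(\omega_Y)\subset P_Y$ and $V^k(\omega_X)\subset P_X$. By Corollary \ref{equal}, the isomorphism of algebraic groups $\rho:P_Y\to P_X$ preserves $h^k$. All four statements follow.

Suppose now that $\Phi$ is not dense. By Theorem \ref{dense} (i), $X$ is uniruled, so $V^0(\omega_X)=\emptyset$. Then $V^0(\omega_Y)=\emptyset$ by Proposition \ref{Yside} and Corollary \ref{equal}. By Theorem \ref{dense} (ii), the origin lies in neither $V^1(\omega_X)$ nor $V^1(\omega_Y)$. So all the sets in (i), (ii) and (iii) are empty.
\end{proof}

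\section{Applications}

\subsection{Albanese direct images}
We use two structure theorems. By \cite{Ko1}, the complex $R\alb_{X*}\omega_X$ is the direct sum of its shifted cohomology sheaves, and $R^j\alb_{X*}\omega_X=0$ for $j>n-\dim\alb_X(X)$. By \cite{PPS} Theorem A, there is a Chen--Jiang decomposition
$$R^j\alb_{X*}\omega_X\cong\bigoplus_l\pi_l^*\sF_l\otimes\alpha_l.$$
Here $\pi_l:\Alb(X)\to B_l$ is a quotient with connected fibers, $\sF_l$ is a non-zero $M$-regular sheaf on $B_l$, and $\alpha_l\in\Pic^0(X)$. The use of this decomposition below follows \cite{CP}.

A non-zero $M$-regular sheaf $\sF$ on an abelian variety $B$ has $V^0(\sF)=\Pic^0(B)$. It is also \emph{generated by twisted sections}, meaning that the map $\bigoplus_{\alpha\in\Pic^0(B)}H^0(\sF\otimes\alpha)\otimes\alpha^{-1}\to\sF$ is surjective (\cite{PP} Proposition 2.13).

\begin{proof}[Proof of Theorem \ref{images}]
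Let $T$ be the dual of $P_X^0\cong P_Y^0$. The inclusions of $\widehat T$ in the two Picard varieties give quotients $\Alb(X)\to T$ and $\Alb(Y)\to T$. Their fibers are connected, and have the same dimension $d$ by Theorem \ref{dense} (iii). Let $a:X\to T$ and $b:Y\to T$ be the induced morphisms, and write $\pi$ for the first quotient. Throughout, $j\in\{0,1\}$.

\emph{Step 1: reduction to $T$.}
By Koll\'ar's splitting and Proposition \ref{Xside}, we have
$$V^0(R^j\alb_{X*}\omega_X)\subset V^j(\omega_X)\subset P_X.$$
Hence each $\pi_l$ factors through $\pi$, and each $\alpha_l$ lies in $P_X$. For $L\in\Pic^0(X)$, the sheaf $\pi_l^*\sF_l\otimes\alpha_l\otimes L$ is a pull-back from $T$ if $\alpha_l\otimes L\in\widehat T$, and is killed by $R\pi_*$ otherwise. So all the loci of $X$ in the statement lie in $P_X$.

Fix $M\in P_Y$ and put $L=\rho(M)$. Up to a summand killed by $R\pi_*$, the sheaf $R^j\alb_{X*}\omega_X\otimes L$ equals $\pi^*\sG^j$, where $\sG^j$ is a sheaf on $T$ generated by twisted sections. Since $R\pi_*\sO\cong\bigoplus_e\sO_T^{\oplus\binom de}[-e]$, we obtain
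\begin{gather}
h^i(R^j\alb_{X*}\omega_X\otimes L)=\sum_e\tbinom de\,h^{i-e}(\sG^j),\label{g1}\\
a_*(\omega_X\otimes L)\cong\sG^0,\qquad R^1a_*(\omega_X\otimes L)\cong\sG^1\oplus(\sG^0)^{\oplus d},\label{g2}\\
h^1(\omega_X\otimes L\otimes a^*\alpha)=h^0\big(R^1a_*(\omega_X\otimes L)\otimes\alpha\big)+h^1(\sG^0\otimes\alpha)\quad\mbox{for }\alpha\in\widehat T.\label{g3}
\end{gather}
The same holds for $Y$ and $M$, by Proposition \ref{Yside}. In view of \eqref{g1} and \eqref{g2}, it suffices to show that
\begin{equation}\label{goal}
R^jb_*(\omega_Y\otimes M)\cong R^ja_*(\omega_X\otimes L)\quad\mbox{for } j=0,1.
\end{equation}

\emph{Step 2: an injection.}
Let $\sP$ be the Poincar\'e bundle on $T\times\widehat T$. By \eqref{rho}, the families $\sE\otimes a^*\sP$ and $\sE\otimes b^*\sP$ over $\widehat T$ are fiberwise isomorphic. Since $\sE$ is simple and has no negative self-extensions, they differ by a line bundle $\Lambda$ on $\widehat T$. Restricting to a point $(x,y)\in\Supp\sE$ and using the Krull--Schmidt theorem, we see that $\Lambda$ is the point $\pm(a(x)-b(y))$ of $T=\Pic^0(\widehat T)$. After translating $b$, we may therefore assume that $\sE\otimes a^*\sP\cong\sE\otimes b^*\sP$.

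Put $G=\Phi(H)$. This isomorphism, adjunction, and the relation $\Phi^R\omega_Y\Phi\cong\omega_X$ show that the complexes
$$Rb_*R\sH om(G,G\otimes\omega_Y\otimes M)\quad\mbox{and}\quad Ra_*(\omega_X\otimes L)$$
have isomorphic Fourier--Mukai transforms on $\widehat T$. Hence they are isomorphic. The identity of $G$ now gives a morphism $Rb_*(\omega_Y\otimes M)\to Ra_*(\omega_X\otimes L)$. We apply Lemma \ref{inj} to the preimages under $b$ of affine open subsets of $T$. It shows that the induced maps
$$\iota_j:R^jb_*(\omega_Y\otimes M)\longrightarrow R^ja_*(\omega_X\otimes L)$$
are injective for $j=0,1$.

\emph{Step 3: surjectivity.}
By \eqref{g2}, the target of $\iota_j$ is generated by twisted sections. So $\iota_j$ is surjective provided that source and target have the same $h^0$ after every twist by $\alpha\in\widehat T$. For $j=0$ this is Corollary \ref{equal}. For $j=1$ it follows from the case $j=0$, from \eqref{g3}, and again from Corollary \ref{equal}. This proves \eqref{goal}.
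\end{proof}

\subsection{Large Albanese dimension and threefolds}

\begin{proof}[Proof of Corollary \ref{all}]
A variety of Albanese dimension at least $n-1$ has a non-zero holomorphic $(n-1)$-form. So in the first case, Theorem \ref{dense} shows that $\Phi$ is dense and that both varieties have Albanese dimension at least $n-1$. By \cite{Ko1},
$$h^k(\omega_X\otimes L)=h^k(\alb_{X*}\omega_X\otimes L)+h^{k-1}(R^1\alb_{X*}\omega_X\otimes L),$$
and likewise on $Y$. We conclude by Theorem \ref{images}.

Now let $n=3$ and let $\Phi$ be dense. The numbers $h^{0,k}$ agree by Corollary \ref{equal} and Theorem \ref{dense} (iii). Hence $\chi(\omega_X)=\chi(\omega_Y)$. For $M\in P_Y$ and $L=\rho(M)$, we have $h^k(\omega_X\otimes L)=h^k(\omega_Y\otimes M)$ for $k=0,1,3$, and therefore also for $k=2$.

If $P_Y=\Pic^0(Y)$, then $P_X=\Pic^0(X)$ and we are done. Otherwise a non-trivial abelian variety acts faithfully on $X$, so both Euler characteristics vanish (\cite{PS} Corollary 2.6). Outside $P_X$ and $P_Y$, the numbers $h^0$, $h^1$ and $h^3$ are zero by Propositions \ref{Yside} and \ref{Xside}. Hence $h^2$ is zero there as well.
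\end{proof}

\end{document}
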